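\documentclass[11pt]{llncs}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{framed}
\usepackage{hyperref}

\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\etal}{{\it et al.}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\allowdisplaybreaks
\begin{document}

\title{Fixed-Parameter Approximation Schemes for Stable $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider Euclidean $k$-means on stable instances, with $k$ and $d$ part of the input. The known approximation schemes for $\beta$-distributed instances have both $1/\beta$ and $1/\veps$ in the exponent of the input size. We show that either parameter can be removed from this exponent, and that they cannot both be removed unless $\mathsf{FPT}=\mathsf{W[1]}$.

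The algorithms come from a theorem that assumes nothing about the data. Given any $k$-clustering $\PP$, we compete with every clustering within $\chi^2$-distance $t$ of $\PP$, up to $\veps$ times the cost of $\PP$, in time $O(nd)+2^{\tilde O(t/\veps^4)}k^{O(\min\{t,1/\veps\})}d$. Our main results on stability are as follows.
\begin{enumerate}
\item {\em Faster PTAS under stability}: There is a $(1+\veps)$-approximation for $\beta$-distributed instances with running time
\[
O(ndk)+2^{\tilde O(1/(\beta\veps^4))}\cdot k^{O(\min\{1/\beta,\,1/\veps\})}\cdot d .
\]
This is an efficient PTAS for constant $\beta$, and a PTAS for all $\beta=\Omega(\log\log n/\log n)$. The best ratio previously known for instances with such weak stability was $2+\veps$.
\item {\em Spectral separation}: The same algorithm gives a PTAS under spectral separation with an arbitrarily small separation constant.
\item {\em Impossibility}: Running time $f(\beta,\veps)\cdot\poly(n,d)$ would imply $\mathsf{FPT}=\mathsf{W[1]}$. Under ETH, the exponent of the input size cannot be $o(\sqrt{\min\{1/\beta,1/\veps\}})$.
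\end{enumerate}
\end{abstract}

\section{Introduction}

This paper is about approximation schemes for the following problem.
\begin{quote}
\underline{\bf The $k$-means problem}: The input is a multiset $X$ of $n$ points in $\R^d$ and an integer $k\le n$. The task is to choose a set $C\subset\R^d$ of at most $k$ centers minimising
\[
\Phi(C,X)=\sum_{x\in X}\min_{c\in C}\norm{x-c}^2 .
\]
\end{quote}
We write $OPT_k$, or just $OPT$, for the optimal value. Equivalently, one looks for a {\em $k$-clustering}, that is, a partition $\X=\{X_1,\dots,X_k\}$ into non-empty parts, that minimises $\Delta(\X)=\sum_j\Delta(X_j)$. Here $\mu(B)$ is the centroid of $B$ and $\Delta(B)=\sum_{x\in B}\norm{x-\mu(B)}^2$.

The problem is $\mathsf{APX}$-hard~\cite{acks}, and in high dimension there are two standard ways around this. The first is to let $k$ be small, in which case a $(1+\veps)$-approximation takes time $2^{\tilde O(k/\veps)}nd$~\cite{kss,fms}. The second is to let $k$ be arbitrary and assume that the instance is {\em stable}~\cite{orss,abs,cs}. The weakest of the usual cost-based conditions is due to Awasthi, Blum and Sheffet~\cite{abs}.

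\begin{definition}[$\beta$-distributed]
A $k$-clustering $\X$ is $\beta$-distributed if
\[
\norm{x-\mu(X_j)}^2\ge \beta\cdot\frac{\Delta(\X)}{|X_j|}\qquad\text{for all $j$ and all $x\notin X_j$.}
\]
An instance is $\beta$-distributed if its optimal clusterings are.
\end{definition}
An instance is {\em $\beta$-irreducible} if $OPT_{k-1}\ge(1+\beta)OPT_k$. Such instances are $\Omega(\beta)$-distributed~\cite{abs}.

Table~\ref{table:1} lists the known algorithms. In each of the earlier approximation schemes, the degree of the polynomial grows with $1/\beta$ and with $1/\veps$. They are therefore polynomial only when both are constants. Goyal, Jaiswal and Kumar~\cite{gjk}, whose work is our starting point, also asked whether the dependence on $n$ can be made linear.

Small values of $\beta$ have since become important for worst-case instances too. Recent approximation algorithms for $k$-median and $k$-means open about $\log n$ extra centers, and remove them by solving instances that are $\Omega(1/\log n)$-irreducible~\cite{cglss,anand}. This raises the question of whether $1/\beta$ can be taken out of the exponent of the input size; see the discussion in Buhai \etal~\cite{buhai}. In general metrics the answer is negative under Gap-ETH, because of the hardness results in~\cite{cgkll}. Work in that setting has concentrated on constant factors~\cite{cglss,buhai,oai}. For Euclidean $k$-means the best factor so far is $2+\veps$, by Anand \etal~\cite{anand}.

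\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|}
\hline
{\bf Reference} & {\bf Ratio} & {\bf Running time}\\ \hline
\cite{abs} & $1+\veps$ & $dn^3(k\log n)^{\poly(1/\beta,1/\veps)}$\\ \hline
\cite{cs} & $1+\veps$ & $(nd)^{\poly(1/\beta,1/\veps)}$\\ \hline
\cite{gjk} & $1+\veps$ & $dn^3(k/\veps)^{O(1/(\beta\veps^2))}$\\ \hline
\cite{anand} & $2+\veps$ & polynomial on $\Omega(1/\log n)$-irreducible instances\\ \hline
Theorem~\ref{thm:stable} & $1+\veps$ & $O(ndk)+2^{\tilde O(1/(\beta\veps^4))}\,k^{O(\min\{1/\beta,1/\veps\})}\,d$\\ \hline
\end{tabular}
\medskip
\caption{Algorithms for stable instances of Euclidean $k$-means.}\label{table:1}
\end{table}

We answer the question for Euclidean $k$-means by solving a problem that does not mention stability. The {\em $\chi^2$-distance} between $k$-clusterings $\PP=\{P_1,\dots,P_k\}$ and $\X=\{X_1,\dots,X_k\}$ is
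\[
\dist(\PP,\X)=k-\sum_{i,j}\frac{|P_i\cap X_j|^2}{|P_i|\,|X_j|}.
\]
This standard measure~\cite{bj,meila} lies in $[0,k-1]$ and is a fractional count of the clusters in which $\PP$ and $\X$ differ. A small distance still allows every cluster to change a little.

\begin{quote}
{\bf Refinement}: Given a $k$-clustering $\PP$ and a number $t$, find $k$ centers that are almost as good as the best $k$-clustering within distance $t$ of $\PP$.
\end{quote}

\begin{theorem}\label{thm:main}
There is a randomised algorithm that takes $X$, a $k$-clustering $\PP$, an integer $t\ge1$ and $\veps\in(0,\frac12]$, and returns a set $C$ of at most $k$ centers. With probability at least $\frac45$,
\[
\Phi(C,X)\le\min_{\X:\ \dist(\PP,\X)\le t}\Delta(\X)+\veps\cdot\Delta(\PP).
\]
The running time is $O(nd)+(t/\veps)^{O(t/\veps^4)}\cdot k^{O(\min\{t,1/\veps\})}\cdot d$.
\end{theorem}

Taking $t=k$ and a constant factor solution $\PP$ gives a linear time scheme for fixed $k$, as in~\cite{kss,fms}. The theorem says that the exponential cost need only be paid for the clusters that $\PP$ gets wrong.

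Let us explain the difficulty. Call the parts of $\PP$ {\em cells}. The algorithms of~\cite{bjk,gjk} write a new center as an average of $D^2$-sampled points and centers of cells. A cell of negligible cost is almost never sampled, so its identity must be guessed. Each guess costs a factor of $k$, and these factors multiply over the clusters to be repaired.

Our algorithm does not try to identify such cells. We reshape the target so that each cluster to be repaired consists of some nearly intact cells and a remainder that can be sampled. The size and mean of the remainder determine the cost of merging it with {\em any} set of cells. So we may use the cheapest set of the right cardinality, whether or not the target uses it. A random colouring of the cells keeps the choices for different clusters disjoint. The searches that depend on $k$ then become independent, and their running times add.

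Several ingredients come from earlier work. Moving points onto nearby centers to simulate uniform sampling is from~\cite{bjk,gjk}. Treating the discarded centers differently according to their cost appears in~\cite{cglss}. Colour-coding~\cite{ayz} was used to split exact clustering into single-cluster problems by Fomin, Golovach and Simonov~\cite{fgs}. A related recovery problem for metric $k$-median is solved within a factor $1+2/e+\veps$ in~\cite{oai}.

\subsection{Algorithms under stability/separation}

On a $\beta$-distributed instance, every constant factor solution is within distance $O(1/\beta)$ of the optimum. Theorem~\ref{thm:main} then gives the following.

\begin{theorem}\label{thm:stable}
Let $\beta\in(0,1]$ and $\veps\in(0,\frac12]$. On $\beta$-distributed instances, and on $\beta$-irreducible instances, a $(1+\veps)$-approximation can be found with probability at least $\frac34$ in time
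\[
O(ndk)+\left(\frac1{\beta\veps}\right)^{O(1/(\beta\veps^4))}\cdot k^{O(\min\{1/\beta,\,1/\veps\})}\cdot d .
\]
\end{theorem}

For fixed $\veps$ this is fixed-parameter tractable in $1/\beta$, and it is polynomial whenever $\beta=\Omega(\log\log n/\log n)$. For fixed $\beta$ it is fixed-parameter tractable in $1/\veps$. It is also linear in $nd$, as asked in~\cite{gjk}.

There are two ranges in which we do not improve on earlier work. When $\beta=\Theta(1/\log n)$ our running time is $n^{O(\log\log n)}$ for fixed $\veps$, while the $(2+\veps)$-approximation of~\cite{anand} is still polynomial. When $k$ is small compared to $1/\veps$, the bound of~\cite{gjk} has a better dependence on $\veps$.

The theorem also applies to the spectral condition of~\cite{kk,as}. Let $A$ be the $n\times d$ data matrix, and let $M$ be obtained by replacing each row with its optimal center. The instance is {\em $\gamma$-spectrally separated} if its optimal clusters satisfy
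\[
\norm{\mu(X_j)-\mu(X_l)}\ge\gamma\sqrt k\left(\frac1{\sqrt{|X_j|}}+\frac1{\sqrt{|X_l|}}\right)\norm{A-M}_2\qquad\text{for all }j\ne l.
\]
Cohen-Addad and Schwiegelshohn~\cite{cs} gave a PTAS when $\gamma$ is a sufficiently large constant.

\begin{theorem}\label{thm:spectral}
Let $\gamma\in(0,1]$. After one singular value decomposition, the guarantee and running time of Theorem~\ref{thm:stable}, with $\beta=\gamma^2$, hold for $\gamma$-spectrally separated instances.
\end{theorem}

Section~\ref{sec:stable} proves these theorems. It also has two corollaries, on removing extra centers and on constrained $k$-means with unbounded $k$.

\subsection{Impossibility results}

Since either parameter can be removed from the exponent of $k$, one might expect that both can. This is not the case. For randomised algorithms, the hypotheses below should be read in their randomised form.

\begin{theorem}\label{thm:hard}
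Consider $(1+\veps)$-approximation algorithms for $\beta$-distributed instances, and let $f$ be any computable function.
\begin{enumerate}
\item Unless $\mathsf{FPT}=\mathsf{W[1]}$, none runs in time $f(\beta,\veps)\cdot(nd)^{O(1)}$.
\item Under ETH, none runs in time $f(\beta,\veps)\cdot(nd)^{g(\min\{1/\beta,1/\veps\})}$ with $g(x)=o(\sqrt x)$.
\item Under ETH, there is a constant $\veps>0$ for which none runs in time $2^{(1/\beta)^{1-\xi}}(nd)^{O(1)}$, for any $\xi>0$.
\end{enumerate}
\end{theorem}
The first two parts come from a new reduction from {\sc Clique}. The third follows easily from known results.

\section{Preliminaries}

Running times count arithmetic operations, and $\tilde O$ hides logarithmic factors. We assume $k\ge2$, since the centroid solves the case $k=1$. We write $\Phi(c,B)$ for $\Phi(\{c\},B)$ and $\Phi(C,x)$ for $\Phi(C,\{x\})$. For a map $g:X\to\R^d$ we use the Euclidean norm $\norm{g}_X^2=\sum_{x\in X}\norm{g(x)}^2$.

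We need two standard identities. For every non-empty $B$ and every $c\in\R^d$,
\begin{equation}\label{eqn:pyth}
\Phi(c,B)=\Delta(B)+|B|\,\norm{c-\mu(B)}^2,\qquad
\frac1{|B|}\sum_{x,y\in B}\norm{x-y}^2=2\Delta(B).
\end{equation}

\begin{lemma}[\cite{inaba}]\label{lem:inaba}
If $y$ is the mean of $m$ independent uniform samples from $B$, then $\E\big[|B|\,\norm{y-\mu(B)}^2\big]=\Delta(B)/m$. The same holds for weighted points, with sampling proportional to weight and $|B|$ the total weight.
\end{lemma}

\begin{lemma}[cf.~\cite{orss}]\label{lem:subset}
If $\emptyset\ne K\subseteq B$, then $|B|\,\norm{\mu(K)-\mu(B)}^2\le\frac{|B\setminus K|}{|K|}\,\Delta(B)$.
\end{lemma}
\begin{proof}
Assume $K\ne B$ and let $v=\mu(K)-\mu(B)$. Then $\mu(B\setminus K)-\mu(B)=-\frac{|K|}{|B\setminus K|}v$. Applying (\ref{eqn:pyth}) to $K$ and to $B\setminus K$ gives
\[
\Delta(B)\ge\left(|K|+\frac{|K|^2}{|B\setminus K|}\right)\norm v^2=\frac{|K|\,|B|}{|B\setminus K|}\norm v^2. \tag*{\qed}
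\]
\end{proof}

For $k$-clusterings $\PP$ and $\X$, define the {\em mismatch} of an index $i$ by
\[
f_i=\frac{|P_i\setminus X_i|}{|P_i|}+\frac{|X_i\setminus P_i|}{|X_i|}.
\]

\begin{lemma}\label{lem:match}
The clusters of $\X$ can be numbered so that $\sum_if_i\le6\,\dist(\PP,\X)$.
\end{lemma}
\begin{proof}
Let $a_{ij}=|P_i\cap X_j|/|P_i|$ and $b_{ij}=|P_i\cap X_j|/|X_j|$. Each family sums to $k$, so
\[
\sum_{i,j}(a_{ij}+b_{ij}-2a_{ij}b_{ij})=2\,\dist(\PP,\X),
\]
and every term is non-negative. The pairs with $a_{ij},b_{ij}>\frac12$ form a matching. Number $\X$ so that these pairs have $i=j$. If $a,b\in[0,1]$ and $a\le\frac12$, then $ab\le a$ and $2ab\le b$, so $a+b-2ab\ge(a+b)/3$. By symmetry this bound holds for every pair with $i\neq j$. Hence $\sum_if_i=\sum_{i\ne j}(a_{ij}+b_{ij})\le6\,\dist(\PP,\X)$. \qed
\end{proof}

\begin{lemma}\label{lem:close}
Let $f_i\le\theta\le\frac14$ and $P_i\cap X_i\subseteq B\subseteq P_i\cup X_i$. Then
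\[
1-\theta\le\frac{|B|}{|P_i|}\le\frac1{1-\theta}\quad\text{and}\quad
|B|\,\norm{\mu(B)-\mu(P_i)}^2\le6\theta\,\big(\Delta(B)+\Delta(P_i)\big).
\]
\end{lemma}
\begin{proof}
Let $K=P_i\cap X_i$. Both $P_i\setminus K$ and $X_i\setminus K$ have at most $\frac{\theta}{1-\theta}|K|\le\frac43\theta|K|$ points. This gives the first claim. By Lemma~\ref{lem:subset},
\begin{align*}
|B|\,\norm{\mu(B)-\mu(P_i)}^2&\le2|B|\,\norm{\mu(B)-\mu(K)}^2+\tfrac83|P_i|\,\norm{\mu(K)-\mu(P_i)}^2\\
&\le\tfrac{16}3\theta\,\Delta(B)+\tfrac{32}9\theta\,\Delta(P_i). \tag*{\qed}
\end{align*}
\end{proof}

\section{Algorithm for the refinement problem}\label{sec:refine}

In this section we prove Theorem~\ref{thm:main}. Write $c_i=\mu(P_i)$, $w_i=|P_i|$ and $\Gamma=\Delta(\PP)$. Let $c(x)$ be the centroid of the cell containing $x$. If $\Gamma=0$ we return $\{c_1,\dots,c_k\}$, so assume $\Gamma>0$. The parameters are
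\[
\eta=\frac{\veps}{a_0},\qquad \kappa=1+\eta,\qquad T=\left\lceil\frac{6t}{\eta^2}\right\rceil,\qquad
m=\left\lceil\frac2{\eta^2}\right\rceil,\qquad \delta=\frac{\eta^2}{T(1+\ln n)},
\]
where $a_0$ is a large absolute constant. The constants hidden in $O(\eta\Gamma)$ and $O(\eta^2\Gamma)$ below do not depend on $a_0$.

A cell $P_i$, or its index $i$, is {\em heavy} if $\Delta(P_i)>\delta\Gamma$, and {\em light} otherwise. There are fewer than $1/\delta$ heavy cells. We use the following variant $\DD$ of $D^2$-sampling: pick $x\in X$ with probability $\norm{x-c(x)}^2/\Gamma$, and output $x$ or $c(x)$ with probability $\frac12$ each.

The algorithm builds $s$ new clusters. Cluster $j$ is made of an estimated remainder, of weight $W_j$ and mean $y_j$, together with $q_j$ cells of colour $j$. The centers of those cells are discarded, as are the centers of a guessed set $H$ of heavy cells.

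\begin{framed}
\noindent{\tt Refine}$(X,\PP,t,\veps)$
\begin{enumerate}
\item[(1)] $\LL\leftarrow\{\{c_1,\dots,c_k\}\}$.
\item[(2)] Repeat the following round $\delta^{-O(Tm)}$ times:
\begin{enumerate}
\item[(a)] Choose uniformly at random $s\in\{1,\dots,2T\}$ and a set $H$ of at most $T$ heavy indices. For each $j\le s$, choose uniformly at random $q_j\in\{0,\dots,6t+2\}$ and $W_j\in\{0,1,\kappa,\kappa^2,\dots\}\cap[0,n]$.
\item[(b)] For each $j\le s$, let $y_j$ be the mean of $m$ independent draws from $\DD$.
\item[(c)] Give each index in $[k]\setminus H$ an independent uniform colour in $[s]$. Let $I_j$ be the set of indices of colour $j$.
\item[(d)] If $|H|+\sum_jq_j\ne s$, or $|I_j|<q_j$ for some $j$, abandon the round.
\item[(e)] For each $j\le s$, let $(\hat Q_j,z_j)\leftarrow{\tt Merge}(W_j,y_j,I_j,q_j)$.
\item[(f)] Add $\{z_1,\dots,z_s\}\cup\{c_i: i\notin H\cup\hat Q_1\cup\dots\cup\hat Q_s\}$ to $\LL$.
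\end{enumerate}
\item[(3)] Return the member of $\LL$ of least estimated cost (Section~\ref{sec:select}).
\end{enumerate}
\end{framed}

By the test in step (d), every member of $\LL$ has at most $k$ centers. The subroutine {\tt Merge} is provided by the next lemma.

\begin{lemma}\label{lem:merge}
Given $W\ge0$, $y\in\R^d$, $I\subseteq[k]$ and $q\le|I|$, the function
\[
W\norm{y-z}^2+\sum_{i\in Q}w_i\norm{c_i-z}^2
\]
can be minimised within a factor $\kappa$, over $z\in\R^d$ and $Q\subseteq I$ with $|Q|=q$, in time $k^{O(1+\min\{q,1/\eta\})}d$.
\end{lemma}
\begin{proof}
If $q=0$, take $z=y$. If $q\le1/\eta$, try every $Q$, with $z$ the weighted centroid. Otherwise try as $z$ every average of $\lceil1/\eta\rceil$ points of $\{y\}\cup\{c_i:i\in I\}$, with repetitions allowed. For each $z$, take the $q$ indices with the smallest values of $w_i\norm{c_i-z}^2$. By Lemma~\ref{lem:inaba} and (\ref{eqn:pyth}), one of these averages is within a factor $1+\eta$ of the best center for the optimal $Q$. \qed
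\end{proof}

For the analysis, fix a clustering $\X$ that attains the minimum in Theorem~\ref{thm:main}, and number it as in Lemma~\ref{lem:match}. Write $\mu_j=\mu(X_j)$. Since $\dist(\PP,\PP)=0$, we have $\Delta(\X)\le\Gamma$.

\subsection{Reshaping the target clustering}

We cut $X$ into {\em pieces} of two kinds. A piece $A_i$ is well represented by the weighted point $(w_i,c_i)$. A piece $Y_j$ can be sampled using $\DD$.

\begin{lemma}\label{lem:reshape}
There are a set $H$ of at most $T$ heavy indices, a set $J\subseteq[k]$ with $|J|\le2T$, disjoint sets $Q_j\subseteq[k]\setminus H$ for $j\in J$, and a partition of $X$ into pieces $A_i$ $(i\notin H)$ and possibly empty pieces $Y_j$ $(j\in J)$, with the following properties.
\begin{enumerate}
\item[(i)] $|Q_j|\le6t+2$ for all $j\in J$, and $|H|+\sum_{j\in J}|Q_j|=|J|$.
\item[(ii)] Let $z^\star$ send $Y_j$ and all $A_i$ with $i\in Q_j$ to $\mu_j$, and send every other $A_i$ to $\mu_i$. Then, summing over the pieces, $\sum_B\Phi(z^\star(B),B)\le\Delta(\X)+O(\eta\Gamma)$.
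\item[(iii)] $\kappa^{-1}\le|A_i|/w_i\le\kappa$ for all $i\notin H$, and $\sum_{i\notin H}|A_i|\,\norm{\mu(A_i)-c_i}^2=O(\eta^2\Gamma)$.
\item[(iv)] Every $x\in Y_j$ that lies in a light cell has $\norm{x-c(x)}^2\ge\delta\Gamma/|Y_j|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\{i:f_i>\eta^2\}$. Lemma~\ref{lem:match} gives $|F|\le T$. Let $H$ and $\Lambda$ be the heavy and the light indices in $F$, and let $U=\bigcup_{i\in\Lambda}P_i$. Give every point of $X_j$ the label $j$. The cost of a labelling is the cost of sending each point with label $j$ to $\mu_j$, so the initial cost is $\Delta(\X)$. We change the labels in two steps.

\medskip\noindent{\it Step 1: give each cell in $\Lambda$ a single label.}
Consider the following linear program, in variables $u_{ij}\ge0$ for $i\in\Lambda$ and $j\in[k]$:
\[
\min\sum_{i,j}u_{ij}\,w_i\norm{c_i-\mu_j}^2\quad\text{s.t.}\quad\sum_ju_{ij}=1\ \ (i\in\Lambda),\qquad\sum_{i\ne j}u_{ij}\le6t .
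\]
The point $u_{ij}=|P_i\cap X_j|/w_i$ is feasible by Lemma~\ref{lem:match}. An optimal vertex has at most $|\Lambda|+1$ non-zero variables, so at most one of its rows is fractional. Round that row to its cheapest entry. We obtain $\varphi:\Lambda\to[k]$ such that $\varphi(i)\ne i$ for at most $6t+1$ indices, and
\begin{equation}\label{eqn:phi}
\sum_{i\in\Lambda}w_i\norm{c_i-\mu_{\varphi(i)}}^2\le\sum_{i\in\Lambda}\sum_j|P_i\cap X_j|\,\norm{c_i-\mu_j}^2 .
\end{equation}
For each $i\in\Lambda$, relabel all of $P_i$ with $\varphi(i)$.

Let $g_0(x)$ and $g_1(x)$ be the centers of $x$ before and after this step. Let $h(x)=c(x)$ on $U$ and $h(x)=x$ elsewhere. Then $\norm{\mathrm{id}-h}_X^2\le T\delta\Gamma\le\eta^2\Gamma$, and (\ref{eqn:phi}) says that $\norm{h-g_1}_X\le\norm{h-g_0}_X$. By the triangle inequality,
\[
\norm{\mathrm{id}-g_1}_X\le\norm{\mathrm{id}-g_0}_X+2\eta\sqrt\Gamma .
\]
So the cost is now at most $\Delta(\X)+O(\eta\Gamma)$.

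\medskip\noindent{\it Step 2: send back the points that are hard to sample.}
For each $j\in F$, start with $Y_j=X_j\setminus U$. While the current $Y_j$ has a point $x$ that violates (iv), remove $x$ from $Y_j$ and label it with the index $i$ of its own cell. This cell is light and $x\notin U$, so $i\notin F$. When the process stops, (iv) holds.

Each removal decreases $|Y_j|$ by one. Hence the sum of $\norm{x-c(x)}^2$ over all removed points is at most
\[
T\delta\Gamma\left(1+\frac12+\dots+\frac1n\right)\le\eta^2\Gamma .
\]
The total new cost of these points is therefore at most $2\eta^2\Gamma+2\sum_{i\notin F}w_i\norm{c_i-\mu_i}^2$. This is $O(\eta^2\Gamma)$ by Lemma~\ref{lem:close} with $B=X_i$ and $\theta=\eta^2$. So the final labelling costs at most $\Delta(\X)+O(\eta\Gamma)$.

\medskip\noindent{\it The pieces.}
For $i\in\Lambda$, let $A_i=P_i$. For $i\notin F$, let $A_i$ consist of the points outside $U$ with final label $i$. Put $J=F\cup\varphi(\Lambda)$. For $j\in F$, let $Q_j=\varphi^{-1}(j)$. For $j\in J\setminus F$, let $Q_j=\varphi^{-1}(j)\cup\{j\}$ and $Y_j=\emptyset$.

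The pieces partition $X$, and the sets $Q_j$ are disjoint. Each $Q_j$ has at most $6t+1$ elements other than $j$, and
\[
|H|+\sum_{j\in J}|Q_j|=|H|+|\Lambda|+|J\setminus F|=|J|.
\]
This proves (i). The map $z^\star$ agrees with the final labelling, which proves (ii). In particular $\sum_B\Delta(B)=O(\Gamma)$.

For $i\in\Lambda$, property (iii) holds with no error. For $i\notin F$ we have $P_i\cap X_i\subseteq A_i\subseteq P_i\cup X_i$. Apply Lemma~\ref{lem:close} with $\theta=\eta^2$ and sum over $i$. Since $1-\eta^2\ge1/\kappa$, this gives (iii). \qed
\end{proof}

\subsection{Analysis of one round}

\begin{lemma}\label{lem:sample}
Let $Y$ be a non-empty piece $Y_j$, and let $y$ be the mean of $m$ independent draws from $\DD$. With probability at least $\frac12(\delta/2)^m$,
\begin{equation}\label{eqn:sample}
|Y|\,\norm{y-\mu(Y)}^2\le4\eta^2\Delta(Y)+3\delta\Gamma .
\end{equation}
\end{lemma}
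\begin{proof}
Form a multiset $\hat Y$ from $Y$ by replacing $x$ with $c(x)$ whenever $\norm{x-c(x)}^2<\delta\Gamma/|Y|$. The total squared movement is at most $\delta\Gamma$. Hence
\[
|Y|\,\norm{\mu(\hat Y)-\mu(Y)}^2\le\delta\Gamma\qquad\text{and}\qquad\Delta(\hat Y)\le2\Delta(Y)+2\delta\Gamma .
\]
A point that was not replaced is picked and output by $\DD$ with probability at least $\delta/(2|Y|)$. A point that was replaced lies in a heavy cell, by (iv), and $\DD$ picks that cell and outputs its centroid with probability at least $\delta/2$. So $\DD$ is pointwise at least $\delta/2$ times the uniform distribution on $\hat Y$.

For $m$ uniform samples from $\hat Y$, Lemma~\ref{lem:inaba} and Markov's inequality give $|Y|\,\norm{y-\mu(\hat Y)}^2\le\eta^2\Delta(\hat Y)$ with probability at least $\frac12$. For $m$ draws from $\DD$, the same event has probability at least $\frac12(\delta/2)^m$. When it occurs, $|Y|\,\norm{y-\mu(Y)}^2\le2\eta^2\Delta(\hat Y)+2\delta\Gamma$, which implies (\ref{eqn:sample}). \qed
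\end{proof}

Suppose $J\ne\emptyset$, and identify $J$ with the colours $1,\dots,|J|$. Call a round {\em good} if all of the following hold:
\begin{itemize}
\item it chooses $s=|J|$, the set $H$ of Lemma~\ref{lem:reshape}, and $q_j=|Q_j|$ for all $j$;
\item it chooses $W_j\in[\,|Y_j|/\kappa,\,|Y_j|\,]$ for all $j$;
\item $Q_j\subseteq I_j$ for all $j$;
\item the point $y_j$ satisfies (\ref{eqn:sample}) whenever $Y_j\ne\emptyset$.
\end{itemize}
There are at most $(1+1/\delta)^T$ options for $H$. Each of the other $O(T)$ choices in step (a) has $\delta^{-O(1)}$ options. The colouring succeeds with probability at least $s^{-s}$, because $\sum_j|Q_j|\le s$. Together with Lemma~\ref{lem:sample}, this shows that a round is good with probability $\delta^{O(Tm)}$. With a suitable constant in step (2), some round is good with probability at least $0.9$. By (i), a good round is not abandoned.

\begin{lemma}\label{lem:round}
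The center set $C$ produced by a good round satisfies $\Phi(C,X)\le\Delta(\X)+O(\eta\Gamma)$. If $J=\emptyset$, the same bound holds for $C=\{c_1,\dots,c_k\}$.
\end{lemma}
\begin{proof}
Give each non-empty piece $B$ a summary $(w_B,y_B)$. The summary of $A_i$ is $(w_i,c_i)$, and that of $Y_j$ is $(W_j,y_j)$. Then $\kappa^{-1}\le w_B/|B|\le\kappa$. Let $D=\sum_B\Delta(B)$, which is $O(\Gamma)$ by (ii). By (iii) and (\ref{eqn:sample}), the total error of the summaries is
\[
Z:=\sum_B|B|\,\norm{y_B-\mu(B)}^2\le O(\eta^2\Gamma)+4\eta^2D+6T\delta\Gamma=O(\eta^2\Gamma).
\]
For a map $z$ from pieces to $\R^d$, define
\[
R(z)=\sum_B|B|\,\norm{\mu(B)-z(B)}^2,\qquad S(z)=\sum_Bw_B\norm{y_B-z(B)}^2 .
\]
By (\ref{eqn:pyth}), sending each piece $B$ to $z(B)$ costs exactly $D+R(z)$. The triangle inequality gives, for {\em every} $z$,
\begin{equation}\label{eqn:RS}
\sqrt{R(z)}\le\sqrt{\kappa S(z)}+\sqrt Z,\qquad\sqrt{S(z)}\le\sqrt\kappa\left(\sqrt{R(z)}+\sqrt Z\right).
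\end{equation}

Let $\hat z$ send $Y_j$ and all $A_i$ with $i\in\hat Q_j$ to $z_j$, and send every other $A_i$ to $c_i$. This is well defined because the sets $\hat Q_j$ have different colours. Its values lie in $C$. The pieces sent to their own $c_i$ contribute nothing to $S(\hat z)$. Also, $(Q_j,\mu_j)$ is feasible for the $j$-th call of {\tt Merge}. Therefore
\begin{align*}
S(\hat z)&=\sum_{j\in J}\Big(W_j\norm{y_j-z_j}^2+\sum_{i\in\hat Q_j}w_i\norm{c_i-z_j}^2\Big)\\
&\le\kappa\sum_{j\in J}\Big(W_j\norm{y_j-\mu_j}^2+\sum_{i\in Q_j}w_i\norm{c_i-\mu_j}^2\Big)\ \le\ \kappa\,S(z^\star).
\end{align*}
Applying (\ref{eqn:RS}) to $\hat z$ and then to $z^\star$, we get
\[
\sqrt{R(\hat z)}\le\kappa^{3/2}\left(\sqrt{R(z^\star)}+\sqrt Z\right)+\sqrt Z .
\]
Since $R(z^\star)=O(\Gamma)$ by (ii), it follows that $R(\hat z)\le R(z^\star)+O(\eta\Gamma)$. Using (ii) once more,
\[
\Phi(C,X)\le D+R(\hat z)\le D+R(z^\star)+O(\eta\Gamma)\le\Delta(\X)+O(\eta\Gamma).
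\]
If $J=\emptyset$, then $H=\emptyset$ and the same argument applies with $S(\hat z)=0$. \qed
\end{proof}

\subsection{Choosing from the list}\label{sec:select}

To avoid reading $X$ for each member of $\LL$, we estimate costs by sensitivity sampling~\cite{fl}. For $x\in P_i$, let
\[
\pi(x)=\frac12\left(\frac{\norm{x-c_i}^2}{\Gamma}+\frac1{kw_i}\right).
\]
This is a probability distribution on $X$. Fix a center set $C$. Summing the inequality $\Phi(C,c_i)\le2\norm{c_i-x'}^2+2\Phi(C,x')$ over $x'\in P_i$ gives $w_i\Phi(C,c_i)\le2(\Gamma+\Phi(C,X))$. Hence, for $x\in P_i$,
\[
\Phi(C,x)\le2\norm{x-c_i}^2+\frac{4(\Gamma+\Phi(C,X))}{w_i}\le8k\,(\Gamma+\Phi(C,X))\,\pi(x).
\]
Draw $O(k^2\eta^{-2}\log(2|\LL|))$ fresh samples from $\pi$, and estimate $\Phi(C,X)$ by the average of $\Phi(C,x)/\pi(x)$. By Hoeffding's inequality, with probability at least $0.9$ the error is at most $\eta(\Gamma+\Phi(C,X))$ for every $C\in\LL$.

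Combining this with Lemma~\ref{lem:round}, step (3) returns a set of cost at most $\Delta(\X)+O(\eta\Gamma)$ with probability at least $\frac45$. For $a_0$ large enough, this cost is at most $\Delta(\X)+\veps\Gamma$.

\paragraph{Running time.}
After $O(nd)$ preprocessing, a draw from $\DD$ or $\pi$ takes $O(d+\log n)$ time. By Lemma~\ref{lem:merge}, the remaining work is at most $(\ln n)^LKd$, where
\[
L=\Theta(t/\veps^4)\qquad\text{and}\qquad K=(t/\veps)^{O(L)}\,k^{O(\min\{t,1/\veps\})}.
\]
Now $(\ln n)^LK\le(\ln n)^{2L}+K^2$. If $\ln n\ge4L^2$, then $2L\ln\ln n\le2L\sqrt{\ln n}\le\ln n$, so $(\ln n)^{2L}\le n$. Otherwise $(\ln n)^{2L}\le(2L)^{4L}$. In both cases the running time is as stated, and Theorem~\ref{thm:main} is proved.

\section{Faster PTAS for stable $k$-means instances}\label{sec:stable}

\subsection{Stability/separation conditions}

Meil\u a~\cite{meila} observed that, under an eigengap condition, clusterings of low cost are close in $\chi^2$-distance. The next lemma is the corresponding statement for our conditions.

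\begin{lemma}\label{lem:dist}
Let $\PP$ and $\X$ be $k$-clusterings, and let $\nu(x)=\mu(X_j)$ for $x\in X_j$.
\begin{enumerate}
\item[(a)] If $\X$ is $\beta$-distributed and $\Delta(\X)>0$, then
\[
\dist(\PP,\X)\le\frac{4\Delta(\PP)+2\Delta(\X)}{\beta\,\Delta(\X)}.
\]
\item[(b)] Suppose $|X_j|\,\norm{\mu(X_j)-\mu(X_l)}^2\ge\lambda>0$ for all $j\ne l$. Then $\dist(\PP,\X)\le2\norm{\nu-g}_X^2/\lambda$ for every map $g$ that is constant on each cell of $\PP$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in X$, let $x'$ be a uniformly random point of the cell that contains $x$. By the definition of the distance,
\begin{equation}\label{eqn:escape}
\dist(\PP,\X)=\sum_j\sum_{x\in X_j}\frac{\Pr[x'\notin X_j]}{|X_j|}.
\end{equation}
In case (a), whenever $x\in X_j$ and $x'\notin X_j$ we have
\[
\frac{\beta\Delta(\X)}{|X_j|}\le\norm{x'-\nu(x)}^2\le2\norm{x'-x}^2+2\norm{x-\nu(x)}^2 .
\]
Substitute this in (\ref{eqn:escape}) and use $\sum_x\E\norm{x'-x}^2=2\Delta(\PP)$, which follows from (\ref{eqn:pyth}).

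In case (b), the same event gives $\lambda/|X_j|\le\norm{\nu(x)-\nu(x')}^2$. Applying (\ref{eqn:pyth}) to the multisets $\nu(P_i)$,
\[
\sum_x\E\norm{\nu(x)-\nu(x')}^2=2\sum_i\Delta(\nu(P_i))\le2\norm{\nu-g}_X^2. \tag*{\qed}
\]
\end{proof}

\subsection{Algorithm and analysis}

We use a result of Aggarwal, Deshpande and Kannan~\cite{adk}. For an absolute constant $\alpha$, an $\alpha$-approximate $k$-means solution can be computed with constant probability in time $O(ndk)+\poly(k,\log n)$. A constant number of repetitions raises the probability to $0.95$. Assigning points to their nearest centers, and splitting parts if fewer than $k$ are non-empty, gives a $k$-clustering of cost at most $\alpha\cdot OPT$. We may assume $OPT>0$, since otherwise this clustering is optimal.

\begin{proof}[of Theorem~\ref{thm:stable}]
Let $\PP$ be this clustering and let $\X$ be optimal. If the instance is $\beta$-distributed, Lemma~\ref{lem:dist}(a) gives $\dist(\PP,\X)\le(4\alpha+2)/\beta$.

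Suppose instead that it is $\beta$-irreducible. Sending all of $X_j$ to $\mu(X_l)$ saves a center and increases the cost by $|X_j|\,\norm{\mu(X_j)-\mu(X_l)}^2$. So Lemma~\ref{lem:dist}(b) applies with $\lambda=\beta\cdot OPT$. Taking $g(x)=c(x)$, we have $\norm{\nu-g}_X^2\le2(1+\alpha)OPT$, and thus $\dist(\PP,\X)\le4(1+\alpha)/\beta$.

In both cases, run {\tt Refine} with $t=\lceil4(1+\alpha)/\beta\rceil$ and accuracy $\veps/\alpha$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:spectral}]
We start as in~\cite{kk,as}. Let $A_k$ be the projection of $A$ on its top $k$ right singular vectors. Let $\PP$ be an $\alpha$-approximate clustering of the rows of $A_k$, and let $G$ be the matrix of their centroids. Put $\sigma=\norm{A-M}_2$.

Since $M$ has rank at most $k$, we have $\norm{A-A_k}_2\le\sigma$ and $\norm{A-A_k}_F^2\le OPT$. Projection does not increase the optimal cost, so $\norm{A_k-G}_F^2\le\alpha\cdot OPT$. The cost of $\PP$ on the original points therefore satisfies
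\[
\Delta(\PP)\le\norm{A-G}_F^2=\norm{A-A_k}_F^2+\norm{A_k-G}_F^2\le(1+\alpha)OPT .
\]
The matrix $A_k-M$ has rank at most $2k$ and spectral norm at most $2\sigma$, so $\norm{A_k-M}_F^2\le8k\sigma^2$. As $M$ has at most $k$ distinct rows, this also gives $\norm{A_k-G}_F^2\le8\alpha k\sigma^2$. Hence $\norm{M-G}_F^2\le16(1+\alpha)k\sigma^2$.

Lemma~\ref{lem:dist}(b) with $\lambda=\gamma^2k\sigma^2$ now shows that $\PP$ is within distance $32(1+\alpha)/\gamma^2$ of the optimal clustering. Run {\tt Refine} with this distance bound, rounded up, and accuracy $\veps/(1+\alpha)$. \qed
\end{proof}

\subsection{Two corollaries}

The first corollary concerns arbitrary instances. It uses a standard argument; see~\cite{cglss,anand}.

\begin{lemma}\label{lem:descent}
Let $1\le r\le k$, $\veps\le1$ and $\beta=\veps/(2r)$. At least one of the following holds:
\begin{itemize}
\item $r<k$ and $OPT_{k-r}\le(1+\veps)OPT_k$;
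\item there is $k'\in(k-r,k]$ with $OPT_{k'}\le(1+\veps)OPT_k$ such that $k'=1$ or $(X,k')$ is $\beta$-irreducible.
\end{itemize}
\end{lemma}
\begin{proof}
Decrease $k'$ from $k$ until $k'=k-r$, or $k'=1$, or $(X,k')$ is $\beta$-irreducible. Each step raises the optimal cost by a factor at most $1+\beta$, and $(1+\beta)^r\le1+\veps$. \qed
\end{proof}

\begin{corollary}
Let $r=O(\log n/\log\log n)$ and let $\rho\ge1$ be a constant. Suppose that a polynomial time algorithm finds, for every $k$, at most $k+r$ centers of cost at most $\rho\cdot OPT_k$. Then Euclidean $k$-means has a randomised polynomial time $(\rho+\veps)$-approximation for every constant $\veps>0$.
\end{corollary}
\begin{proof}
If $k>r$, run the given algorithm with parameter $k-r$. Also run the algorithm of Theorem~\ref{thm:stable} with $\beta=\veps/(2r)$ for every $k'\le k$. By Lemma~\ref{lem:descent}, applied with $\min\{r,k\}$, the best output has cost at most $\rho(1+\veps)^2OPT_k$. Now rescale $\veps$. \qed
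\end{proof}
The corresponding step in~\cite{anand} tolerates $O(\log n)$ extra centers, but it cannot give a ratio below $2$.

The second corollary concerns constrained $k$-means in the framework of~\cite{dx,bjk,gjk}. There, a {\em partition algorithm} finds the cheapest feasible assignment of the points to $k$ given centers. The schemes in those papers are exponential in $k$.

\begin{corollary}
Suppose a constrained $k$-means problem has a polynomial time partition algorithm. If an optimal feasible $k$-clustering $\X$ is $\beta$-distributed, with $\beta\le 1$ and $\Delta(\X)>0$, then a $(1+\veps)$-approximation can be found with constant probability in time $(k/\veps)^{O(1/(\beta\veps^2))}\poly(n,d)$.
\end{corollary}
\begin{proof}
Let $\PP$ be an $\alpha$-approximation for the unconstrained problem, so that $\Delta(\PP)\le\alpha\Delta(\X)$. By Lemmas~\ref{lem:dist}(a) and~\ref{lem:match}, the set $F=\{i:f_i>\veps/2\}$ has size $O(1/(\beta\veps))$. By Lemma~\ref{lem:close} and (\ref{eqn:pyth}), serving $X_i$ from $\mu(P_i)$ for all $i\notin F$ adds $O(\veps)\Delta(\X)$ to the cost.

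For the clusters in $F$ we use Theorem~1 of~\cite{gjk}. Given a constant factor solution and the number $|F|$, it computes a list of $(k/\veps)^{O(|F|/\veps)}$ tuples of centers. With probability at least $\frac34$, one tuple serves these clusters at cost at most $\sum_{i\in F}\Delta(X_i)+\veps\Delta(\X)$. Try every choice of $F$ and every tuple, run the partition algorithm on each, and rescale $\veps$. \qed
\end{proof}

\section{Impossibility results}

We now prove Theorem~\ref{thm:hard}. Deciding whether a graph on $N$ vertices has a clique of size $h$ is $\mathsf{W[1]}$-hard~\cite{df}. Under ETH it has no $f(h)N^{o(h)}$ time algorithm~\cite{chkx}. We encode this problem in a single instance of the problem solved by {\tt Merge}. A multiple point at the origin makes one large merge cheaper than any collection of smaller merges.

\paragraph{Construction.}
Let $(V,E)$ be a simple graph and let $h\ge4$. In this section, put
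\[
m=h+\binom h2,\qquad\rho=\frac1{8m^2},\qquad N=|V|+|E|,\qquad k=N+1-m .
\]
By adding isolated vertices we may assume $N>m$. Let $(\mathbf e_u)$ be the standard basis of $\R^{V\cup E}$. The dataset has $m$ copies of the origin and $N$ {\em items}:
\[
x_v=\mathbf e_v\quad(v\in V),\qquad x_e=\mathbf e_e+\rho(\mathbf e_u+\mathbf e_v)\quad(e=uv\in E).
\]
Vertex items have squared norm $1$, and edge items have squared norm $1+2\rho^2$. The inner product of two distinct items is $\rho$ for an incident vertex and edge, $\rho^2$ for two edges sharing a vertex, and $0$ otherwise. For $Q\subseteq V\cup E$, let $I(Q)$ be the number of incident vertex--edge pairs in $Q$.

\begin{lemma}\label{lem:shape}
In every optimal clustering, one cluster consists of all copies of the origin and a set $Q$ of $m$ items, and the other clusters are singletons. Any clustering of this form has cost within $\rho/(4m)$ of
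\[
m-\frac12-\frac{\rho\,I(Q)}m .
\]
\end{lemma}
\begin{proof}
There are more than $k$ distinct points, so the centers of an optimal clustering are distinct. If two clusters contained copies of the origin, their centers would be at the same positive distance from it. Moving one copy across and recomputing the centroids would then lower the cost. So one cluster holds all the copies, along with a set $Q$ of $j$ items. Its cost is
\begin{equation}\label{eqn:hub}
\left(1-\frac1{m+j}\right)\sum_{u\in Q}\norm{x_u}^2-\frac2{m+j}\sum_{\{u,v\}\subseteq Q}\langle x_u,x_v\rangle\ \ge\ j-\frac j{m+j}-\rho j ,
\end{equation}
where the second sum is over pairs of distinct items.

Distinct items are at squared distance at least $2-2\rho$. By (\ref{eqn:pyth}), every other cluster $B$ costs at least $(|B|-1)(1-\rho)$. The values $|B|-1$ sum to $N-j-(k-1)=m-j$. Thus $j\le m$, and if $j\le m-1$ the total cost is at least
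\[
m-\frac{m-1}{2m-1}-\rho m\ \ge\ m-\frac12+\frac1{8m}.
\]

If $j=m$, the other clusters are singletons. Let $I'\le m^2/2$ be the number of pairs of edges in $Q$ that share a vertex. The left side of (\ref{eqn:hub}) then equals
\[
m-\frac12-\frac{\rho I(Q)}m+\rho^2\left(\Big(2-\frac1m\Big)|Q\cap E|-\frac{I'}m\right).
\]
The last term is at most $2m\rho^2=\rho/(4m)$ in absolute value. So this cost is less than $m-\frac12+\frac1{8m}$, and every optimal clustering has $j=m$. \qed
\end{proof}

\begin{lemma}\label{lem:isstable}
The instance is $(1/m)$-distributed.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:shape}, $OPT\le m$. It is therefore enough to show that points outside an optimal cluster $B$ are at squared distance at least $1/|B|$ from $\mu(B)$. An item is at squared distance at least $1$ from every other point, which settles the singletons. The large cluster has centroid $\mu=\frac1{2m}\sum_{u\in Q}x_u$. For $v\notin Q$ we get $\norm{x_v-\mu}^2\ge1-2\langle x_v,\mu\rangle\ge1-\rho\ge\frac1{2m}$. \qed
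\end{proof}

\begin{lemma}\label{lem:clique}
If $|Q|=m$, then $I(Q)\le h(h-1)$. Equality holds exactly when $Q$ consists of the vertices and edges of an $h$-clique.
\end{lemma}
\begin{proof}
Let $Q$ have $a$ vertices and $m-a$ edges. If $a>h$, then $I(Q)\le2(m-a)<h(h-1)$. If $a\le h$, then at most $\binom a2$ edges have both endpoints in $Q$, so
\[
I(Q)\le m-a+\binom a2=m+\frac{a(a-3)}2\le m+\frac{h(h-3)}2=h(h-1).
\]
Since $h\ge4$, the last inequality is strict for $a<h$. For $a=h$, equality requires all $\binom h2$ edges of $Q$ to have both endpoints in $Q$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Let $\tau=m-\frac12-\frac{\rho h(h-1)}m+\frac\rho{4m}$. By Lemmas~\ref{lem:shape} and~\ref{lem:clique}, $OPT\le\tau$ if the graph has an $h$-clique. Otherwise
\[
OPT\ge\tau+\frac\rho{2m}=\tau+\frac1{16m^3}.
\]
Since $OPT\le m$, a $(1+\veps)$-approximation with $\veps=1/(20m^4)$ distinguishes the two cases. By Lemma~\ref{lem:isstable}, the instance is $\beta$-distributed in both cases, with $\beta=1/m$. These parameters depend only on $h$, and $\min\{1/\beta,1/\veps\}=m=\Theta(h^2)$. Also $n$ and $d$ are polynomial in the size of the graph. This proves parts 1 and 2.

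For part 3, take an arbitrary instance and apply Lemma~\ref{lem:descent} with $r=k$. Recall that $\beta$-irreducible instances are $\Omega(\beta)$-distributed~\cite{abs}. So running the assumed algorithm for every $k'\le k$, with $\beta=\Omega(\veps/k)$, gives a $(1+\veps)^2$-approximation in time $2^{O(k^{1-\xi})}\poly(n,d)$. Ailon \etal~\cite{abjk} showed that, under ETH, there is a constant $c>1$ for which no $c$-approximation runs in time $2^{o(k/\mathrm{polylog}\,k)}\poly(n,d)$. Choosing $(1+\veps)^2\le c$ gives a contradiction. \qed
\end{proof}

\section{Conclusion and open problems}

The time needed to turn a constant factor solution into a $(1+\veps)$-approximation is controlled by its distance from an optimal clustering. The standard stability conditions all bound this distance. For $\beta$-distributed instances, the problem is fixed-parameter tractable in either of $1/\beta$ and $1/\veps$ when the other is fixed, and $\mathsf{W[1]}$-hard in the two together.

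Three questions remain. First, for fixed $\veps$, can the factor $2^{O(\beta^{-1}\log\beta^{-1})}$ be reduced to $2^{O(1/\beta)}$? By Lemma~\ref{lem:descent}, this would give a $2^{O(k)}\poly(n,d)$ time scheme for all instances. Second, the best exponent of $k$ lies between $\min\{1/\beta,1/\veps\}$ and its square root, and we do not know where. Third, can $1/\veps^4$ in Theorem~\ref{thm:main} be replaced by $1/\veps$, as is possible when $t=k$~\cite{fms}?

\end{document}
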